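\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oK}{\overline K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\renewcommand{\setminus}{\smallsetminus}

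\begin{document}
\title[Canonical resolution except for a locally toric subset]
{Canonical resolution except for a locally toric subset. Toric compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety in characteristic zero, and let $V\subset X$ be a dense open subset which, together with a possibly empty divisor, is \'etale locally toric. We determine when $X$ has a proper modification which does not change $V$ and has only toric singularities. Whenever one exists, we construct one that is functorial for all smooth morphisms.

If $V$ is Zariski locally toric, there is always a modification with the same singularities as $V$ and a simple normal crossing boundary. For a strict toroidal embedding with ordered components we construct it functorially, which removes the extendability hypothesis from a theorem of W{\l}odarczyk. We also find exactly the classes of toric singularities for which functoriality needs no order. As an application, every Zariski locally toric variety has an equisingular compactification. For \'etale locally toric varieties this fails, already for $A_1$ singularities.
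\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorems of Nagata and Hironaka, a smooth variety in characteristic zero is the complement of a simple normal crossing (SNC) divisor in a smooth complete variety. For a singular variety $V$ one would like a compactification which creates no new singularities, or at least only singularities of the same kind. Since $V$ has some compactification $X$, this is a problem of partial resolution: $X$ has to be improved while $V$ is left untouched.

Resolutions preserving the SNC locus of a divisor were constructed by Szab\'o \cite{Sza}, Bierstone--Milman \cite{BM} and Temkin \cite{Tem}. Koll\'ar \cite{Kol} observed that the normal crossing (NC) locus cannot be preserved in general, because of the monodromy of the two branches at a pinch point. The recent papers \cite{BB,W26,AT,BBB} preserve it by passing to stacks or by admitting further singularities.

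The closest earlier result is due to W{\l}odarczyk \cite{W22}. He resolves $X$ except for an open strict toroidal embedding $(V,D)$ with locally ordered components. Unless a logarithmic or locally toric structure is already given on all of $X$, he assumes that $(V,D)$ is \emph{extendable}. This means that the monoids of effective boundary Cartier divisors on the stars of the strata have finite generating sets which restrict onto one another. The resolution depends on the choice of these sets, called a Cartier system. When no toroidal divisor is given, he preserves a neighborhood of a single locally toric point. Likewise, the good compactifications of log smooth varieties in \cite[Theorem 2.4]{Ach} are constructed only \'etale locally.

In this paper we assume neither extendability, nor strictness, nor the existence of a toroidal divisor. The ground field $K$ has characteristic zero, and a variety is a reduced separated $K$-scheme of finite type. A \emph{triple} $(X,V,D)$ consists of a variety $X$, a dense open subset $V$, and a reduced divisor $D$ on $V$ such that $(V,D)$ is \'etale locally toric. A \emph{$V$-modification} is a proper morphism $Y\to X$ which is an isomorphism over $V$, with $V$ dense in $Y$. We write $D_Y$ for the closure of $D$ in $Y$.

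The pair $(V,D)$ has a canonical stratification. Each stratum $S$ has a weighted normal cone, which is an \'etale locally trivial bundle. Its fiber is an affine toric pair $(C,B)$, called the \emph{model} of $S$. Its frames form a torsor $P_S$ under a reductive group $G$, and we call $P_S/G^0$ the \emph{monodromy cover} of $S$. These notions are defined in Section \ref{pairs}. Valuations of $K(S)$ are trivial on $K$, and their centers are taken on the closure of $S$.

\begin{theorem}\label{A}
For a triple $(X,V,D)$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The pair $(Y,D_Y)$ is \'etale locally toric for some $V$-modification $Y$ of $X$.
\item[(b)] For every stratum $S$ and every valuation $v$ of $K(S)$ with a center on $X$, the torsor $P_S$ is trivial over the strict henselization of $K(S)$ at $v$.
\end{enumerate}
They hold if $(V,D)$ is Zariski locally toric, in particular for every strict toroidal embedding. Whenever they hold, there is a canonical morphism $f\colon Y\to X$ such that
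\begin{enumerate}
\item $f$ is a projective $V$-modification.
\item $E:=Y\setminus V$ is a divisor, and $(Y,D_Y+E)$ is \'etale locally toric.
\item If $(V,D)$ is a toroidal embedding, then so is $(Y,D_Y+E)$.
\item $f$ commutes with all smooth morphisms and field extensions. In particular, every action of an algebraic group on $(X,V,D)$ lifts to $Y$.
\end{enumerate}
\end{theorem}

Here $Y$ may have toric singularities which do not occur on $V$. A \emph{resolution except for $V$} is a projective $V$-modification $Y$ such that $(Y,D_Y)$ has the same singularities as $(V,D)$ and $Y\setminus V$ is a relative SNC divisor (Definition \ref{resolved}). This is the notion used in \cite{W22}. We call a model \emph{coflasque} if $H^1(\Gamma,N)=0$ for every group $\Gamma$ of automorphisms of its lattice $N$ preserving its cone and its divisor.

\begin{theorem}\label{B}
Let $(X,V,D)$ be a triple satisfying one of the following conditions.
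\begin{enumerate}
\item[(a)] $(V,D)$ is a strict toroidal embedding with locally ordered components.
\item[(b)] All models of $(V,D)$ are coflasque, and the monodromy covers are unramified at the divisorial valuations centered in $X\setminus V$.
\end{enumerate}
Then there is a canonical resolution $f\colon Y\to X$ except for $V$ such that
\begin{enumerate}
\item $f$ is a sequence of blow-ups with centers disjoint from $V$.
\item In case \textup{(a)}, $(Y,D_Y)$ is a strict toroidal embedding.
\item Up to empty blow-ups, the sequence commutes with field extensions and smooth morphisms. In case \textup{(a)} these are required to respect the order.
\end{enumerate}
Conversely, for every model $(C,B)$ which is not coflasque, there is a triple with $(V,D)\simeq(C,B)\times\Gm$, acted on by a finite group, which has no equivariant resolution except for $V$.
\end{theorem}

Case (a) is the main theorem of \cite{W22} in characteristic zero, with extendability and Cartier systems removed. An order always exists, so it restricts only the functoriality. In case (b) the condition on monodromy is necessary, by Theorem \ref{A}.

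\begin{theorem}\label{C}
For a triple $(X,V,D)$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every $V$-modification of $X$ has a resolution except for $V$.
\item[(b)] For every stratum $S$ and every divisorial valuation $v$ of $K(S)$ centered in $X\setminus V$, the generic fiber of $P_S$ extends to a torsor over the valuation ring $\cO_v$.
\end{enumerate}
They hold if $(V,D)$ is Zariski locally toric.
\end{theorem}

The criteria of Theorems \ref{A} and \ref{C} are different, and both can fail when the monodromy covers are trivial. The obstructions in our examples are Brauer classes. Condition (a) of Theorem \ref{C} cannot be weakened to the existence of one resolution, since that property can be lost under a blow-up outside $V$ (Example \ref{ex3}). We make no claim in positive characteristic, and our centers need not be smooth.

The proof treats one stratum at a time, starting from the most singular ones. We extend its normal cone over a smooth model of its closure. We then perform one weighted blow-up in the boundary, after which $X$ is locally isomorphic to the extended cone along that closure. The blow-up depends on large integers, and a noetherian induction removes this dependence.

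Several ingredients are known. The automorphisms of toric singularities were studied by Demushkin \cite{Dms} and W{\l}odarczyk \cite{W03}; we approach them through \cite{Cox,Dem}. The weighted blow-up is a dilatation in the manner of N\'eron, and is related to the cleaning blow-ups of \cite{BM}. Twisting an equivariant torsor by a cocharacter is familiar from parahoric bundles \cite{BS}, and the relation between coflasque lattices and the extension of torsors under tori goes back to \cite{CTS2}. Extending centers by closure is the device of Temkin's localization method \cite{Tem}. The proof of Theorem \ref{A} uses the fixed point method of \cite{RY} and the torific blow-up of \cite{AdJ,AKMW}.

In Section \ref{main} we deduce the existence statements and the criteria from one desingularization theorem, Theorem \ref{des}. Section \ref{local} describes toric singularities and their automorphisms, Section \ref{torsors} extends the frame torsors, and Section \ref{algorithm} proves Theorem \ref{des}. These three sections use only the definitions of Section \ref{main}. Section \ref{counter} contains the converse in Theorem \ref{B} and the examples.

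\section{Main results}\label{main}

\subsection{Locally toric pairs}\label{pairs}
A \emph{toric pair} is a normal split toric variety with a reduced invariant divisor. A pair $(V,D)$ is \emph{Zariski} (respectively \emph{\'etale}) \emph{locally toric} if every point has a Zariski (respectively \'etale) neighborhood with an \'etale morphism to a toric pair, under which $D$ is the inverse image of the divisor. Requiring this divisor to be the complement of the torus gives \emph{strict toroidal} (respectively \emph{toroidal}) \emph{embeddings}.

By a stack we mean a reduced separated Deligne--Mumford stack of finite type over $K$. All \'etale local notions extend to stacks. A construction is \emph{functorial} if it commutes with smooth base change and with field extensions, up to empty blow-ups and empty divisors. Our functorial constructions involve a few auxiliary choices, which are made once and do not depend on the triple.

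\subsubsection{Models}
Let $\tau$ be a strictly convex cone of maximal dimension in $N_\QQ$, and let $C$ be its affine toric variety, with torus $T$ and vertex $0$. For a ray $\rho$ let $v_\rho$ be its primitive vector and $D_\rho$ its divisor. A toric pair $(C,B)$ is a \emph{model} if no $D_\rho\not\subset B$ is principal. The point is a model. Put
\[
w_\rho=2\ \text{ if }D_\rho\subset B,\qquad w_\rho=1\ \text{ otherwise},\qquad
\deg\chi^m=\sum_\rho w_\rho\langle m,v_\rho\rangle .
\]
This is a positive grading of $K[C]$. Fix $e\ge1$ such that $K[C]$ is generated in degrees at most $e$. Let $\fb$ be the ideal of $B$, and let $G$ be the algebraic group of graded automorphisms of $K[C]$ preserving $\fb$. It is defined over $\QQ$, and it is reductive by Lemma \ref{group}. Let $W$ be the finite group of automorphisms of $N$ preserving $\tau$ and $B$.

A principal divisor $D_\rho$ splits off a factor $\bA^1$. So every point $x$ of an \'etale locally toric pair has a \emph{chart}: an \'etale neighborhood with an \'etale morphism to $(C,B)\times\bA^s$, where $(C,B)$ is a model and $x$ maps to $\{0\}\times\bA^s$.

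\subsubsection{Strata and frame torsors}
In a chart, let $I_d$ be the ideal generated by the monomials of $K[C]$ of degree at least $d$. By Lemma \ref{filtration}, it does not depend on the chart near $x$. Hence $c(x):=\dim C$ is well defined. In the chart, $c$ takes the value $c(x)$ on the zero set of $I_1$ and smaller values elsewhere. The \emph{strata} are the connected components of the level sets of $c$. They are smooth.

Along a stratum $S$ the ideals $I_d$ glue. The algebra $\gr=\bigoplus I_d/I_{d+1}$, with the initial ideal of $D$, is \'etale locally isomorphic to $\cO_S\otimes K[C]$ with the ideal generated by $\fb$. By Lemma \ref{group}, this determines the model. The \emph{frame torsor} $P_S$ is the $G$-torsor of such graded isomorphisms. These constructions are functorial. If $(V,D)$ is Zariski locally toric, then it has charts in the Zariski topology, so every $P_S$ is generically trivial.

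The components of a strict toroidal divisor are \emph{locally ordered} if they carry a partial order which is total on the components through each point. In case (a) of Theorem \ref{B}, and only there, we regard the induced order of the rays as part of the model, and we require automorphisms and frames to respect it. Then $G=T$ and $W=1$, so the models are coflasque and the monodromy covers are trivial. With this convention the two cases of Theorem \ref{B} are proved together.

\begin{definition}\label{resolved}
Let $D$ and $E_1,\dots,E_m$ be reduced closed substacks of a stack $Y$. We say that $(Y,D,E_\bullet)$ is \emph{resolved} at a point if $(Y,D)$ has a chart there in which the $E_i$ through the point are the inverse images of distinct coordinate hyperplanes of $\bA^s$.

A \emph{resolution except for $V$} is a projective $V$-modification $Y$ such that $Y\setminus V$ is the union of a list $E_\bullet$ for which $(Y,D_Y,E_\bullet)$ is everywhere resolved.
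\end{definition}

Being resolved is an open condition. On a resolution except for $V$, every stratum meets $V$.

\subsection{The desingularization theorem}
A \emph{root blow-up} of order $n$ is a blow-up followed by the $n$-th root stack of its exceptional divisor. The next theorem is proved in Section \ref{algorithm}.

\begin{theorem}\label{des}
Let $(X,V,D)$ be a triple.
\begin{enumerate}
\item There is a functorial sequence of root blow-ups $\cY\to X$ with centers disjoint from $V$, and a functorial list $E_\bullet$ with union $\cY\setminus V$, such that $(\cY,D_\cY,E_\bullet)$ is resolved.
\item Under condition \textup{(b)} of Theorem \ref{C}, the same holds with ordinary blow-ups, without the claim of functoriality.
\item Under either condition of Theorem \ref{B}, the same holds with ordinary blow-ups, functorially.
\end{enumerate}
\end{theorem}

\subsection{Desingularization except for a locally toric subset}

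\begin{proof}[Proof of Theorem \ref{B}]
The resolution is given by Theorem \ref{des}(3). In case (a), the branches of $D_Y$ at a point all contain the stratum of that point. This stratum meets $V$, where the branches belong to distinct components. So the components of $D_Y$ are normal, and $(Y,D_Y)$ is strict by Mumford's criterion \cite[Section 3]{W22}. The converse is Proposition \ref{sharp}.
\end{proof}

\begin{lemma}\label{necessary}
Let $Y$ be a $V$-modification such that $(Y,D_Y)$ is \'etale locally toric and all its strata meet $V$. Let $S$ be a stratum of $V$, and let $\Sigma\subset V$ be the set where $c>c(S)$. If a valuation $v$ of $K(S)$ is centered in $Y\setminus\overline\Sigma$, then $P_S$ extends over $\cO_v$.
\end{lemma}

\begin{proof}
Since all strata meet $V$, we have $c\le c(S)$ on $Y\setminus\overline\Sigma$. So the center of $v$ lies on the stratum of $Y$ containing $S$. Pull back the frame torsor of that stratum.
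\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Condition (b) is unchanged under $V$-modifications, so it implies (a) by Theorem \ref{des}(2). It holds for generically trivial torsors.

Assume (a), and let $S$ and $v$ be as in (b), and $\Sigma$ as in Lemma \ref{necessary}. Let $\mathcal I$ and $\mathcal J$ be the ideals of $\overline\Sigma$ and $X\setminus V$. Then $v(\mathcal I)<\infty$ and $v(\mathcal J)>0$. Choose $m$ with $mv(\mathcal J)>v(\mathcal I)$ and blow up $\mathcal I+\mathcal J^m$. This is a $V$-modification. The center of $v$ lies in an open set where the exceptional divisor is defined by an element of $\mathcal I$. That element is invertible on $V$, so the open set misses $\Sigma$ and its closure. Now take a resolution of the blow-up and apply Lemma \ref{necessary}.
\end{proof}

The model of an NC point with $r$ branches has $N=\ZZ^r$ and $W=\mathfrak S_r$. It is coflasque, because permutation lattices have trivial $H^1$. Its monodromy cover parametrizes the orderings of the branches. Theorems \ref{A} and \ref{B} therefore give the following.

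\begin{corollary}
Let $V$ be smooth and $D$ an NC divisor. Then $X$ has a resolution except for $V$ if and only if the cover formed by the branches of $D$ along each stratum is unramified at the divisorial valuations centered in $X\setminus V$. In that case it has one which is functorial for all smooth morphisms. \qed
\end{corollary}

\subsection{The canonical toric modification}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (a). By properness $\Spec\cO_v$ maps to $Y$. Its strict henselization lifts to an \'etale neighborhood which is Zariski locally toric. The frame torsors of this neighborhood are generically trivial, which gives (b).

Assume (b), and let $\cY$ be the stack of Theorem \ref{des}(1). Its stabilizers are abelian, since a stabilizer of a root stack embeds in the product of $\Gm$ and the stabilizer below it. Fix a point $y\in\cY(\oK)$ with stabilizer $\mu$. The completed local ring of an atlas at $y$ is $O=\oK[[C]][[x_1,\dots,x_s]]$, where $x_1,\dots,x_r$ define the $E_i$ through $y$.

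\emph{Step 1. Linearization.} Let $\mathcal A$ be the group of automorphisms of $O$ preserving $D$ and each $E_i$. It preserves the ideals $I_d$, by Lemma \ref{filtration}. Its actions on the closed fiber of $\gr$ and on the cotangent space of the stratum give a homomorphism $\mathcal A\to G\times H$, where $H\subset\GL_s$ stabilizes the lines spanned by $x_1,\dots,x_r$. This homomorphism has an obvious section. Its kernel acts unipotently on $\fm/\fm^2$, so it is pro-unipotent. A finite group has trivial $H^1$ with values in such a group. After a change of coordinates we may thus assume that $\mu$ acts on $C$ through a homomorphism $\varphi\colon\mu\to G$, and diagonally on the $x_i$.

An element of $\mu$ fixing $x_1,\dots,x_r$ has a fixed point outside $\bigcup E_i$, where $\cY$ is a scheme. So $\mu$ acts faithfully on $x_1,\dots,x_r$.

\emph{Step 2. The group $\varphi(\mu)$ lies in a torus.} Let $K'=\oK((x_1))\cdots((x_s))$, with its valuation of rank $s$. The fixed field $(K')^\mu$ is henselian with residue field $\oK$. It contains $K(S)$, where $S$ is the intersection of $V$ with the stratum of $y$, and it induces on $K(S)$ a valuation with a center on $X$. By (b), $P_S$ has a point over $(K')^\mu$. This is a $\mu$-equivariant morphism $\Spec K'\to G$, where $\mu$ acts on $G$ by left translation through $\varphi$.

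The quotient of $G$ by a Borel subgroup of $G^0$ is proper. The image of our point in this quotient therefore specializes to a $\oK$-point fixed by $\varphi(\mu)$. Thus the finite group $\varphi(\mu)$ lies in a Borel subgroup, hence in a maximal torus. After conjugation $\varphi(\mu)\subset T$, so $\mu$ acts through the torus of $C\times\bA^s$.

\emph{Step 3. Construction of $Y$.} Let $\pi$ be the map from $\cY$ to its coarse space. For $\mathcal L=\cO(\sum a_iE_i)$ consider the ideal which is the image of $\pi^*\pi_*\mathcal L\otimes\mathcal L^{-1}\to\cO_\cY$. There are finitely many such ideals, and they are trivial on $V$. In $O$ they are the ideals $J_\psi$ generated by the monomials of a given character $\psi$ of $\mu$. By Step 1 every $\psi$ occurs, and each $J_\psi$ contains a monomial in $x_1,\dots,x_r$.

Let $Y$ be the coarse space of the normalized blow-up of the product of these ideals. This blow-up is the minimal normal modification making all of them invertible, so it is functorial. Root blow-ups and normalized blow-ups induce projective morphisms of coarse spaces, and coarse spaces commute with flat base change. This proves (1) and (4).

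Let $\Delta$ be the subdivision of $\tau\times\QQ^s_{\ge0}$ defined by the monomial ideals $J_\psi$. At the points over $y$, the completions of $Y$ are those of the toric variety $X_\Delta/\mu$, and $D_Y$ and $E$ correspond to invariant divisors. Lemma \ref{artin} gives (2), and hence (a).

\emph{Step 4. The toroidal case.} Now $B=C\setminus T$. The only invariant prime divisors not contained in $D_Y+E$ are those of the rays $e_i$ dual to $x_i$, for $i>r$. Let $\sigma$ be a maximal cone of $\Delta$ containing such a ray. It is the set of vectors at which certain monomials $m_\psi$ have minimal value among the monomials of character $\psi$. Evaluating at $e_i$ shows that no $m_\psi$ involves $x_i$.

Let $m$ be the monomial $m_\psi$ which has the character of $x_i$. For $v\in\sigma$ put $v'=v-v(x_i/m)e_i$. The value of $v'$ on a monomial is the value of $v$ on the monomial obtained by substituting $m$ for $x_i$. Hence $v'\in\sigma$. Since $v(x_i/m)\ge0$, it follows that $v(x_i/m)=0$ on every ray of $\sigma$ other than $e_i$. So the divisor of $e_i$ on $X_\sigma/\mu$ is defined by the invariant monomial $x_i/m$, and it splits off a factor $\bA^1$. This proves (3).
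\end{proof}

\subsection{Compactifications of locally toric varieties}
Applying the three theorems to a Nagata completion, or to a projective closure, we obtain the following.

\begin{theorem}
Let $(V,D)$ be \'etale locally toric.
\begin{enumerate}
\item It has an \'etale locally toric compactification if and only if each $P_S$ is trivial over the strict henselization of $K(S)$ at every valuation.
\item If $(V,D)$ is Zariski locally toric, it has a compactification with the same singularities whose boundary is a relative SNC divisor.
\item If $(V,D)$ is a strict toroidal embedding, the compactification in \textup{(2)} can be chosen strict toroidal.
\end{enumerate}
If $V$ is quasi-projective, these compactifications can be chosen projective. \qed
\end{theorem}

\section{Toric singularities and their automorphisms}\label{local}

\subsection{The canonical filtration}

\begin{lemma}\label{filtration}
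Consider a chart at $x$, and let $O$ be the strict henselization of the local ring at $x$, or its completion. Then $I_d\subset O$ is generated by the nonzero elements $f$ such that
\[
\operatorname{div}(f)\ge A_1+\dots+A_a+B_1+\dots+B_b,\qquad a+2b\ge d,
\]
where the $A_i$ are effective nonprincipal Weil divisors on $\Spec O$, the $B_j$ are branches of $D$, and repetitions are allowed. In particular, $I_d$ does not depend on the chart.
\end{lemma}

\begin{proof}
Let $K[y_\rho]$ be the Cox ring of $C$ \cite{Cox}. It is graded by $\Cl(C)$, and its part of class zero is $K[C]$. After removing subsets of codimension at least two on both sides, its spectrum is a torsor over $C$ under the group dual to $\Cl(C)$.

The morphism $\Spec O\to C$ is regular, so $\widetilde O=O\otimes_{K[C]}K[y_\rho]$ is a regular ring. Pull-back identifies the effective divisors on $\Spec O$ with the homogeneous invertible ideals of $\widetilde O$. Homogeneous elements of nonzero class lie in the ideal $(y)$ generated by all $y_\rho$. Hence $\widetilde O$ has a unique maximal homogeneous ideal, and its homogeneous units have class zero. By the graded Nakayama lemma, every effective divisor has a homogeneous equation in $\widetilde O$. The divisor is principal exactly when this equation has class zero.

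Thus each $A_i$ has its equation in $(y)$. The branches of $D$ are the normal divisors $D_\rho\subset B$, with equations $y_\rho$. Give $y_\rho$ the weight $w_\rho$. An element $f$ as in the statement then lies in the ideal of $\widetilde O$ generated by the monomials of weight at least $d$. The part of class zero of this ideal is $I_d$.

Conversely, the $D_\rho\not\subset B$ have nonzero class, so they remain nonprincipal on $\Spec O$. Therefore every monomial of degree at least $d$ satisfies the condition.
\end{proof}

\subsection{The group of a model}
In this subsection we work over an algebraically closed field of characteristic zero.

\begin{lemma}\label{group}
The group $G$ is reductive, $T$ is a maximal torus, and its normalizer is $T\rtimes W$. Each root takes the value $-1$ on one vector $v_\rho$, the value $1$ on another, and $0$ on all the rest. Two models which are isomorphic as graded pairs are isomorphic as toric pairs.
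\end{lemma}

\begin{proof}
A $T$-homogeneous derivation has the form $\chi^m\partial_v$, where $\partial_v\chi^{m'}=\langle m',v\rangle\chi^{m'}$. Checking along the divisors $D_\rho$ shows that it is regular in exactly two cases \cite{Dem}. In the first, $m\in\tau^\vee$. In the second, $v$ is proportional to some $v_\rho$, with $\langle m,v_\rho\rangle=-1$, and $m$ is nonnegative on the other rays. A derivation of the second kind is not tangent to $D_\rho$.

The algebra $\Lie G$ consists of the derivations of degree zero tangent to $B$. In the first case degree zero forces $m=0$, which gives $\Lie T$. In the second case $w_\rho=1$, so $\sum_{\rho'\ne\rho}w_{\rho'}\langle m,v_{\rho'}\rangle=1$. Then $m$ is $1$ on one vector $v_{\rho'}$ with $w_{\rho'}=1$, and $0$ on the rest. Hence $\chi^{-m}\partial_{v_{\rho'}}$ also lies in $\Lie G$, and
\[
[\chi^m\partial_{v_\rho},\chi^{-m}\partial_{v_{\rho'}}]=\partial_{v_{\rho'}-v_\rho}\ne0 .
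\]
So every nonzero $T$-stable ideal of $\Lie G$ meets $\Lie T$, and the unipotent radical is trivial. The zero weight space is $\Lie T$, so $T$ is maximal.

An isomorphism of pairs which conjugates one torus to the other is toric up to a translation. This gives the normalizer and, by the conjugacy of maximal tori, the last assertion.
\end{proof}

Fix $n\ge1$. We call a cocharacter of $G$ \emph{small} if its weights on $\Lie G$ have absolute value less than $n$.

\begin{lemma}\label{round}
\begin{enumerate}
\item A small cocharacter $\lambda$ is central in $\Cent_G(\lambda|_{\mu_n})^0$.
\item One can assign to each cocharacter $\lambda$ a small cocharacter $\lambda^\flat$ with the same restriction to $\mu_n$.
\item If the model is coflasque, one can assign to each homomorphism $\varphi\colon\mu_n\to G^0$ a small cocharacter $\lambda(\varphi)$ extending it.
\end{enumerate}
Both assignments commute with conjugation by $G$ and with embeddings of fields. By Galois descent they apply to the twist of $G$ by a $G$-torsor over any field of characteristic zero.
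\end{lemma}

\begin{proof}
(1) The centralizers of $\lambda$ and of $\lambda|_{\mu_n}$ have the same Lie algebra.

(2) Write $\lambda\in N$ as $\sum a_\rho v_\rho$, with $a_\rho\in\QQ$ and $\sum a_\rho^2$ minimal. This expression is unique. Put $\lambda^\flat=\lambda-n\sum\lfloor a_\rho/n\rfloor v_\rho$. This is a combination of the $v_\rho$ with coefficients in $[0,n)$, so it is small by Lemma \ref{group}. The map $\lambda\mapsto\lambda^\flat$ is $W$-equivariant.

Every cocharacter is conjugate to one in $N$, which is unique up to $W$. The centralizer of $\lambda\in N$ is generated by its identity component and the stabilizer of $\lambda$ in $W$. The first fixes $\lambda^\flat$ by (1), and the second by equivariance. So the map extends to all cocharacters.

(3) Every $\varphi$ is conjugate to an element of $\operatorname{Hom}(\mu_n,T)=N/nN$, unique up to $W$. Choose a representative $\varphi$ of each $W$-orbit, with stabilizer $\Gamma$. The exact sequence
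\begin{equation}\label{lift}
N^\Gamma\to(N/nN)^\Gamma\to H^1(\Gamma,N)\xrightarrow{\ n\ }H^1(\Gamma,N)
\end{equation}
gives a lift $\lambda\in N^\Gamma$. Put $\lambda(\varphi)=\lambda^\flat$. As in (2), it is fixed by $\Cent_G(\varphi)$, so the assignment extends by conjugation.
\end{proof}

\subsection{Formal charts}

\begin{lemma}\label{artin}
Let $x,x'$ be closed points of two varieties, each with a finite list of closed subschemes. Suppose that a $K$-isomorphism of the completed local rings matches the lists. Then $x$ and $x'$ have a common \'etale neighborhood on which the lists agree.
\end{lemma}

\begin{proof}
Artin approximation \cite{Art} gives a morphism from an \'etale neighborhood of $x$ which agrees with the isomorphism modulo $\fm^2$ and maps each ideal into the corresponding one. Composing with the inverse isomorphism gives a surjective endomorphism of the complete local ring, and of its quotient by each ideal. A surjective endomorphism of a noetherian ring is bijective.
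\end{proof}

\section{Extension of frame torsors}\label{torsors}

\subsection{Resolution with an ordered boundary}
An \emph{SNC list} on a smooth stack is an ordered list of smooth divisors, without common components, whose sum has normal crossings. We use the following theorem of Temkin \cite[Section 1.1]{Tem}. For a variety with an ordered list of effective Cartier divisors, there is a functorial sequence of blow-ups after which the variety is smooth and the complete transform of the list is SNC. The centers lie over the locus where the variety is singular or the list is not SNC. The complete transform is a list whose support consists of the inverse image of the given list and the exceptional divisors. By functoriality the theorem applies to stacks.

\begin{lemma}\label{temkin}
Let $S$ be a smooth dense open substack of $Z$ with an SNC list $E_\bullet$. After a functorial sequence of blow-ups with centers disjoint from $S$, the stack $Z$ is smooth, and $Z\setminus S$ is the union of a functorial list $F_\bullet$ such that $(\overline E_\bullet,F_\bullet)$ is SNC.
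\end{lemma}

\begin{proof}
Resolve $Z$, so that the closures of the $E_i$ are Cartier, and blow up the reduced complement of $S$. Apply Temkin's theorem to the pull-backs of these closures followed by the exceptional divisor. Form $F_\bullet$ by keeping, in each member of the resulting list, the components disjoint from $S$.
\end{proof}

\subsection{Extension over a root stack}
Fix a model. The group $G$ is a closed subgroup of $L=\GL(\bigoplus_{d=1}^eK[C]_d)$, so a $G$-torsor has an associated vector bundle.

\begin{proposition}\label{root}
There is an integer $n$, depending only on the model, with the following property. Let $S\subset Z$ be as in Lemma \ref{temkin}, let $P$ be a $G$-torsor on $S$, and let $\mathcal W$ be a coherent sheaf on $Z$ extending the associated vector bundle. After a functorial sequence of blow-ups with centers disjoint from $S$, the conclusion of Lemma \ref{temkin} holds, and $P$ has a functorial extension $\widetilde P$ to the stack of $n$-th roots of the divisors $F_j$.
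\end{proposition}

\begin{proof}
Embed $L$ in an affine space by $g\mapsto(g,g^{-1})$ and resolve its projective closure equivariantly. We get a smooth projective $L\times L$-variety whose boundary is the support of an ample effective divisor. For the linearization defined by this divisor, all points of $L$ are stable for the right action of $G$.

Kirwan's partial desingularization \cite{Kir}, see also \cite{ER}, is a sequence of blow-ups of the semistable locus, away from the stable points, after which all semistable points are stable. It is canonical, so it is defined over $\QQ$ and is $L\times G$-equivariant. It gives a smooth $L\times G$-variety $Q\supset L$ on which $G$ acts properly, with projective quotient $Q/G$. Let $n$ be a common multiple of the orders of the stabilizers. Since $Q/G$ is normal, it embeds equivariantly in the projective space of a representation of $L$.

If a coherent sheaf is locally free of rank $r$ on $S$, then blowing up its $r$-th Fitting ideal makes it locally free modulo torsion \cite[5.4.3]{RG}. So we may assume that $\mathcal W$ is locally free. In a local trivialization of $\mathcal W$, the torsor $P$ is the pull-back of $L\to L/G$ by a morphism $S\to L/G\subset Q/G$. Globally these morphisms form a section over $S$ of a projective bundle on $Z$. It is given by an invertible quotient of $\mathcal U|_S$, for a vector bundle $\mathcal U$ on $Z$. Take the image of $\mathcal U$ in the direct image of this quotient and blow up its first Fitting ideal. The local morphisms to $Q/G$ then extend over $Z$. Now apply Lemma \ref{temkin}.

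Over a strictly henselian local ring $O$ of $Z$, the pull-back of $[Q/G]\to Q/G$ has the form $[Q'/\Gamma]$. Here $Q'$ is finite over $O$, the order of $\Gamma$ divides $n$, and $Q'$ is a $\Gamma$-torsor over $S$. By Abhyankar's lemma this torsor acquires a section after adjoining $n$-th roots of the equations of the $F_j$. The section extends across the boundary by normality. So the morphism to $[Q/G]$ extends over the charts of the root stack.

Since $[Q/G]$ has finite diagonal, an isomorphism over $S$ between two such extensions extends uniquely. Therefore the pull-backs of the $L$-equivariant $G$-torsor $Q\to[Q/G]$ glue to a functorial torsor $\widetilde P$.
\end{proof}

\subsection{Removing the roots}
Let $Z$ be a smooth variety, $S$ the complement of an SNC list, and $\widetilde P$ a $G$-torsor on the stack of $n$-th roots of this list. Put $P=\widetilde P|_S$.

Let $F$ be an irreducible boundary component. Over its generic point lies a $\mu_n$-gerbe, and inertia gives a homomorphism $\varphi_F$ from $\mu_n$ to the automorphism group of $\widetilde P$ on the gerbe. The centralizer of $\varphi_F$ descends to a group $H_F$ over $K(F)$. A uniformizer splits the gerbe and embeds $H_F$ in the twist of $G$ by a $G$-torsor, so we can speak of small cocharacters of $H_F$.

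\begin{proposition}\label{twist}
\begin{enumerate}
\item If the generic fiber of $P$ extends over $\cO_{Z,F}$, then $\varphi_F$ extends to a small cocharacter $\lambda_F$ of $H_F$ defined over $K(F)$.
\item A choice of such cocharacters $\lambda_F$, for all $F$, determines functorially an extension of $P$ over $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use a variant of a construction in \cite{AHH}. Let $x$ be a uniformizer of $O=\cO_{Z,F}$. Let $\Gm$ act on the regular two-dimensional scheme
\[
\Spec O[u,u']/(u^nu'-x)
\]
with weights $1$ and $-n$. The quotient of $\{u\ne0\}$ is $\Spec O$, and the quotient of $\{u'\ne0\}$ is the root stack. So the two extensions of $P$ glue to an equivariant torsor on the complement of the point $u=u'=0$.

This torsor extends over the point, because its vector bundle does and $L/G$ is affine; compare \cite{CTS1}. The equivariant structure extends by normality. Restrict the torsor to the line $u=0$, and compare it with the constant equivariant torsor given by its fiber at the origin. By smoothness and linear reductivity, the identity at the origin lifts to an equivariant formal isomorphism. By homogeneity this isomorphism is polynomial in $u'$. Hence the action of $\mu_n$ on the fiber at $u'=1$, which is $\varphi_F$, extends to an action of $\Gm$. Apply Lemma \ref{round}(2).

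(2) Let $O$ be a strictly henselian local ring of $Z$ with boundary equations $x_1,\dots,x_r$. Put $O'=O[u_1,\dots,u_r]$, where $u_j^n=x_j$, and $\mu=\mu_n^r$. In a suitable trivialization, $\mu$ acts on the closed fiber of $\widetilde P$ through a homomorphism $\varphi=(\varphi_1,\dots,\varphi_r)\colon\mu\to G$ defined over $\overline\QQ\subset O$. By smoothness, averaging over $\mu$, and Hensel's lemma, this trivialization lifts to a section $p$ over $O'$ with
\[
\zeta^*p=p\,\varphi(\zeta),\qquad\zeta\in\mu .
\]

Along $u_j=0$, the section $p$ identifies the chosen cocharacter with a cocharacter $\lambda_j$ of $G$. It is central in $\Cent_G(\varphi_j)^0$ by Lemma \ref{round}(1), hence defined over $\overline\QQ$. It comes from $Z$, so it is $\mu$-invariant, which means that it commutes with every $\varphi_i$. Thus $\lambda_j$ lies in $\Cent_G(\varphi_i)^0$ and commutes with $\lambda_i$. Consequently
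\[
p'=p\,\lambda_1(u_1)^{-1}\cdots\lambda_r(u_r)^{-1}
\]
is $\mu$-invariant. It is a section of $P$ over the complement of the boundary, and it spreads out to an \'etale neighborhood. On that neighborhood, extend $P$ as the trivial torsor with section $p'$.

To glue these extensions we must show that two such sections $p'_1,p'_2$ differ by a morphism to $G$ which is regular along the boundary. This also gives functoriality. Since $G$ is affine, it suffices to check at the generic points of the boundary. At the generic point of $x_j=0$ the factors $\lambda_i(u_i)^{-1}$, $i\ne j$, can be absorbed into $p$. So we may assume that $O$ is a discrete valuation ring and $r=1$.

The two cocharacters are conjugate over the residue field, hence over $\overline\QQ$. Translating $p_2$ by an element of $G(\overline\QQ)$, we may assume that both equal $\lambda$. Write $p_2=p_1g$. The value of $g$ at the closed point centralizes $\lambda$. Translating by an element of $\Cent_G(\lambda)(O)$, we may assume that $g\equiv1$ modulo $u$. Both translations change $p_2'$ by an element of $G(O)$.

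Now $p_2'=p_1'h$ with $h=\lambda(u)g\lambda(u)^{-1}$, and $h$ is $\mu_n$-invariant. Use coordinates on the big cell of $G^0$ for a maximal torus containing $\lambda$. The torus coordinates of $h$ are those of $g$, so they are units. The coordinate of $h$ at a root $\alpha$ has order in $u$ at least $\langle\alpha,\lambda\rangle>-n$. By invariance this order is divisible by $n$, so it is nonnegative. Thus $h\in G(O)$.
\end{proof}

\section{Functorial desingularization along the strata}\label{algorithm}

\subsection{The resolved locus}

\begin{lemma}\label{locus}
The locus where $(Y,D,E_\bullet)$ is resolved commutes with smooth morphisms and field extensions.
\end{lemma}

\begin{proof}
Charts pull back, so only descent needs proof. A chart over an extension field spreads out to a chart on the product of $Y$ with a smooth variety. The condition is \'etale local. So we may assume that $K=\oK$ and that $Y\times\bA^r$ is resolved at a closed point $(y,0)$.

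The resolved locus and its stratification are invariant under translations of $\bA^r$. Hence the stratum of $(y,0)$ is a product $S\times\bA^r$. The coordinates $t_1,\dots,t_r$ of $\bA^r$ and the equations of the $E_i$ through the point therefore restrict to a part of a system of parameters on it. Complete them to such a system, and use it in place of the coordinates of $\bA^s$ in the chart. This changes the chart by an automorphism of the complete local ring preserving $D$, so we obtain a chart again. Its slice $t_1=\dots=t_r=0$ is the required chart of $Y$.
\end{proof}

A \emph{stage} is a quadruple $(X,V,D,E_\bullet)$, where $X$ is a stack, $V$ is a dense open substack, and $D$ and the ordered list $E_\bullet$ are given on $V$, with $(V,D,E_\bullet)$ resolved. Its strata are those of $(V,D)$. A triple is a stage with the empty list.

\subsection{The blow-up associated with an extended normal cone}
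Consider a stage, and let $S$ be a union of strata with model $(C,B)$ which is closed in $V$. We regard the $I_d$ as ideals on $V$, trivial outside $S$, and write $\inn_d f$ for the class of $f\in I_d$ in $\gr_d$. Assume the following.
\begin{enumerate}
\item[(i)] $X\setminus V$ is the support of an effective Cartier divisor $\Theta$.
\item[(ii)] The closure $Z$ of $S$ is smooth, and $Z\setminus S$ is the union of a list $F_\bullet$ which forms an SNC list together with the closures of the $E_i\cap S$.
\item[(iii)] An extension of $P_S$ over $Z$ is given.
\end{enumerate}
Let $R$ be the graded $\cO_Z$-algebra with fiber $K[C]$ associated with this extension, so that $R|_S=\gr$. For positive integers $a,\ell$ put
\[
\mathcal K_d=\{f\in\cO_X(a\Theta):\ f|_V\in I_d,\ \inn_df\in R_d\},\qquad
\mathcal M=\cO_X+\sum_{d=1}^e\mathcal K_d(\ell d\,\Theta).
\]
Then $\mathcal M(-(a+\ell e)\Theta)$ is a coherent ideal, trivial on $V$. Let $X_{a,\ell}$ be its blow-up. For fixed $a$ and $\ell$ it is functorial. We equip it with the closure of $D$, and with the list of the closures of the $E_i$ followed by the reduced inverse images of the $F_j$.

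\begin{proposition}\label{dilate}
If $a$ is large, and $\ell$ is large in terms of $a$, then $X_{a,\ell}$ is resolved along the closure of $S$. Near this closure, the complement of $V$ is the union of the inverse images of the $F_j$.
\end{proposition}

\begin{proof}
By quasi-compactness we may work \'etale locally. Let $X=\Spec A$, let $t\in A$ define $\Theta$, and let $Z=\Spec\overline A$, where $\overline A=A/(A\cap I_1)$. We may assume that $R=\overline A\otimes K[C]$, and that the divisors in (ii) are principal, and connected or empty. Let $\fd\subset A_t$ be the ideal of $D$.

\emph{Step 1. An affine piece of the blow-up.} We have $(\mathcal K_d)_t=I_d$. Take $a$ so large that $\inn_d\colon\mathcal K_d\to R_d$ is surjective for $1\le d\le e$. Choose generators $f_i\in\mathcal K_{d_i}$ of these modules, and put
\[
g_i=t^{-\ell d_i}f_i,\qquad A'=A[g_1,\dots,g_m]\subset A_t .
\]
Then $\Spec A'$ is the open subset of $X_{a,\ell}$ on which $1$ generates $\mathcal M$.

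Give the variables of $A[z]=A[z_1,\dots,z_m]$ the weights $d_i$. By the choice of $e$, each $I_d$ is generated by the monomials in the $f_i$ of weight at least $d$. So a fixed $h\in I_{d+1}$, $d\ge0$, is $t^{-k}$ times an $A$-linear combination of monomials of weight greater than $d$. For $\ell>k$ this gives
\begin{equation}\label{estimate}
t^{-\ell d}h=t\,q(g),\quad\text{where $q\in A[z]$ has only terms of weight greater than $d$.}
\end{equation}
We shall apply \eqref{estimate} to finitely many elements $h$, none of which depends on $\ell$.

\emph{Step 2. The divisor $t=0$.} The surjection $A[z]\to R$, $z_i\mapsto\inn_{d_i}f_i$, has a homogeneous kernel. Let $r_j$ be homogeneous generators, of weights $k_j\ge0$. Then $r_j(f)\in I_{k_j+1}$. By \eqref{estimate}, $r_j(g)=tq_j(g)$, where $q_j$ has only terms of weight greater than $k_j$.

Conversely, suppose that $p(g)=0$, and let $p_d$ be the part of $p$ of lowest weight. Then $p_d(f)\in I_{d+1}$. Since $R\subset R_t=\gr$, we get $p_d\in(r_j)$. Subtracting a combination of the relations $r_j-tq_j$ therefore raises the order of $p$. Ideals of $A[[z]]$ are closed, so the $(g)$-adic completion of $A'$ is $A[[z]]/(r_j-tq_j)$. It follows that $A'/(g)=\overline A$, and that
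\begin{equation}\label{fiber}
(A'/tA')^\wedge\simeq(R/tR)^\wedge ,
\end{equation}
where the completions are taken along $(g)$ and along the part of positive degree. The subscheme $g=0$ is isomorphic to $Z$, hence proper over $X$. So it is the whole closure of $S$ in $X_{a,\ell}$, and we denote it by $Z$ again.

The same argument applies to $A_t/\fd$ with the induced filtration, and to $R/\fb R$, which has no $t$-torsion. It shows that \eqref{fiber} takes the ideal generated by $\fd\cap A'$ to the ideal generated by $\fb$.

\emph{Step 3. The boundary.} Lift equations of the nonempty $F_j$ to elements $x_j\in A$. Then $t-b\prod x_j^{m_j}\in A\cap I_1$, where $m_j\ge1$ and $b\in A$ is invertible on $Z$. By \eqref{estimate}, $A\cap I_1\subset t(g)$. So near $Z$ in $\Spec A'$, the function $t$ is a unit times $\prod x_j^{m_j}$, and the inverse image of $F_j$ is defined by $x_j$. This proves the last assertion.

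The ideal of $E_i$ in $A_t$ is invertible and restricts to the ideal of $E_i\cap S$. Choose in it an element $e_i$ whose restriction is an equation in $\overline A$ of the closure of $E_i\cap S$. Then $e_i\in A+I_1$, so $e_i\in A+t(g)$ by \eqref{estimate}. The element $e_i$ generates the ideal of $E_i$ along $S$, hence after inverting some $1+h$ with $h\in I_1$. By \eqref{estimate}, $1+h$ is a unit near $Z$. Thus $e_i$ defines $E_i$ on the part of $V$ lying in a neighborhood of $Z$.

\emph{Step 4. Every derivation $\theta$ of $\overline A$ lifts to a derivation of $A'$ preserving $\fd\cap A'$.} It suffices to treat finitely many $\theta$. Every derivation of $\gr$ of degree zero preserving the initial ideal of $\fd$ is induced by a derivation of $A_t$ preserving $\fd$ and all $I_d$. Indeed, this is the surjectivity of a map of coherent sheaves on the affine scheme $V$, and in a chart the target is generated by $\Lie G$ and the coordinate vector fields of $\bA^s$.

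Let $\delta$ be such a lift of $\theta\otimes1$, and let $\epsilon$ be such a lift of the Euler derivation. Then $\delta(A)\subset A+I_1$ and $\epsilon(A)\subset I_1$. Moreover
\[
\delta f_i\equiv p_i(f),\qquad \epsilon f_i\equiv d_if_i\pmod{I_{d_i+1}},
\]
with $p_i\in A[z]$ homogeneous of weight $d_i$. Choose $t'\in A$ with $\delta t\equiv t'$ modulo $I_1$, and put
\[
\delta'=\delta+\ell\,t't^{-1}\epsilon .
\]
For each of finitely many algebra generators $b$ of $A$, the element $\delta'b$ is congruent modulo $I_1$ to a fixed element of $A$. Also
\[
t^{\ell d_i}\delta'g_i=\delta f_i+\ell\,t't^{-1}\epsilon f_i-\ell d_i\,t^{-1}(\delta't)f_i\equiv p_i(f)\pmod{I_{d_i+1}} .
\]
In both congruences the error is a polynomial in the integer $\ell$ whose coefficients are fixed elements of $I_1$, respectively of $I_{d_i+1}$. By \eqref{estimate}, for large $\ell$ we get $\delta'b\in A'$ and $\delta'g_i\in p_i(g)+tA'$. So $\delta'$ preserves $A'$. It preserves $\fd$ and induces $\theta$.

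\emph{Step 5. The product structure.} Let $x\in Z$ be a closed point with $t(x)=0$, and let $O$ be the completion of $A'$ at $x$. Choose $\xi_1,\dots,\xi_s\in A'$ which restrict to parameters of $Z$ at $x$ and include those $x_j$ and $e_i$ which vanish at $x$. By Step 4 there are derivations $\delta_i$ of $O$, preserving the ideal of the closure of $D$, such that the matrix $(\delta_i\xi_j)$ is the identity.

We use Zariski's lemma \cite{Zar}. If $\delta\xi=1$ for a derivation $\delta$ of a complete local $\QQ$-algebra $O$ and some $\xi\in\fm$, then $O=O^\delta[[\xi]]$, and the $\delta$-stable ideals are extended from $O^\delta\simeq O/(\xi)$. Apply this successively to the $\xi_i$. We get $O\simeq O_0[[\xi_1,\dots,\xi_s]]$ with $O_0=O/(\xi_1,\dots,\xi_s)$, and the ideal of the closure of $D$ is extended from $O_0$.

By Step 3, $t\in(\xi_1,\dots,\xi_s)$. So \eqref{fiber} gives $O_0\simeq K(x)[[C]]$, with $D$ corresponding to $B$. Each hypersurface $e_i=0$ is reduced and has no component in $t=0$, so it is the closure of $E_i$. By Lemma \ref{artin}, $X_{a,\ell}$ is resolved at $x$. The remaining closed points of $Z$ lie in $V$.
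\end{proof}

\subsection{Proof of Theorem \ref{des}}
We prove the three parts together. A sequence of root blow-ups of an open substack \emph{extends by closure} to the whole stack: replace each center, in turn, by its schematic closure. This commutes with flat base change, and centers disjoint from $V$ remain so.

\subsubsection{One step}
Fix a model $(C,B)$ and positive integers $a,\ell$. We associate with a stage $(X,V,D,E_\bullet)$ a new stage. Let $S$ be the union of the strata with model $(C,B)$, and let $\Sigma\subset V$ be the set where $c>\dim C$. Then $S$ is closed in $V\setminus\Sigma$. We perform the following operations over $X\setminus\overline\Sigma$ and extend them by closure to $X$.

First blow up the reduced complement of $V$. The exceptional divisor and its later pull-backs serve as $\Theta$.

Next let $Z$ be the closure of $S$, and let $j$ be the inclusion of $V$. The images of $\cO_X\cap j_*I_d\to j_*\gr_d$, $1\le d\le e$, are coherent sheaves on $Z$. Their sum $\mathcal W$ extends the vector bundle of $P_S$. Apply Proposition \ref{root} to these data and the list $E_\bullet\cap S$, and blow up the same centers in the ambient stack.

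Then extend $P_S$ over the closure of $S$, as follows.
\begin{itemize}
\item In part (1), perform the root blow-ups of order $n$ with centers $F_1,F_2,\dots$. Since the $F_j$ are Cartier divisors on $Z$, the closure of $S$ becomes their root stack. Take the extension $\widetilde P$.
\item In part (2), each boundary component $F$ of $Z$ defines a divisorial valuation centered outside the original open set. Choose $\lambda_F$ by Proposition \ref{twist}(1), and extend by Proposition \ref{twist}(2).
\item In part (3), the monodromy cover is unramified along each $F$, so $\varphi_F$ has values in the identity component of the twist of $G$. Take $\lambda_F=\lambda(\varphi_F)$ from Lemma \ref{round}(3), and extend by Proposition \ref{twist}(2).
\end{itemize}

Finally perform the blow-up $X_{a,\ell}$. Let $X'\to X$ be the result of all these operations, extended by closure. Equip it with the closure of $D$ and the closures of the members of the list on $X_{a,\ell}$. Let $V'\supset V$ be the largest open substack on which these data are resolved and the complement of $V$ is the union of the new members. This defines the new stage.

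Every stratum of $V'$ meets $V$. So the models, the function fields of the strata, and the generic frame torsors do not change, and the step can be iterated. In the ordered case, the order of the branches extends along each enlarged stratum, since the branches form a finite \'etale cover which is generically trivial. In parts (1) and (3) the step is functorial for every fixed choice of $(C,B)$, $a$ and $\ell$, by Lemma \ref{locus}.

\subsubsection{Existence}
Suppose that $\overline\Sigma\subset V$. By Proposition \ref{dilate}, for suitable $a$ and $\ell$ the closure of $S$ in $X'$ lies in $V'$. Later steps preserve this property, since they do not modify $V'$. Take the finitely many models of the stage in order of decreasing dimension. Then $\overline\Sigma\subset V$ holds at every step. The last model is the point, and its strata are dense. So we end with $V'=X'$. This proves part (2).

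\subsubsection{Functoriality}
Consider parts (1) and (3). For a finite sequence $p$ of choices $((C,B),a,\ell)$, let $\Phi_p$ be the composition of the corresponding steps. Each $\Phi_p$ is functorial. We have shown that every stage arising from the given triple is completely resolved by some $\Phi_p$. There are countably many sequences $p$. Fix, once and for all, an enumeration $p_1,p_2,\dots$ in which each occurs infinitely often.

We construct open sets $V=U_0\subset U_1\subset\cdots$ of the original variety $X$, and stages $X_i\to X$ whose open substack is the inverse image of $U_i$. Let $X_0$ be the given triple. Apply $\Phi_{p_{i+1}}$ to $X_i$, obtaining $V'\subset X'$. Let $U_{i+1}$ be the complement of the image of $X'\setminus V'$ in $X$. It is open and contains $U_i$. Restrict the sequence $X'\to X_i$ over $U_{i+1}$, and extend it by closure to a sequence $X_{i+1}\to X_i$. Over $U_{i+1}$ keep the divisors of $X'$.

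If $U_{i+1}=U_i$, then all the restricted centers and new divisors are empty, so the stage does not change. The sets $U_i$ stabilize, because $X$ is noetherian. Hence the stages stabilize. The final stage is completely resolved by some $\Phi_p$, and $p$ occurs arbitrarily late in the enumeration. So $U_i=X$ for large $i$.

By induction on $i$, the formation of $U_i$ and $X_i$ commutes with field extensions and with all smooth morphisms, surjective or not. This completes the proof of Theorem \ref{des}. \qed

\section{Counterexamples}\label{counter}

\subsection{Obstructions to an equivariant resolution}

\begin{proposition}\label{sharp}
Let $(C,B)$ be a model, and let $\Gamma\subset W$ be a subgroup with $H^1(\Gamma,N)\ne0$. There is a triple with an action of $\Gamma$, with $X$ toric and $(V,D)\simeq(C,B)\times\Gm$, which has no $\Gamma$-equivariant resolution except for $V$.
\end{proposition}

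\begin{proof}
Let $n=|\Gamma|$. By \eqref{lift} there is $\varphi\in(N/nN)^\Gamma$ which does not lift to $N^\Gamma$. Let $\mu_n$ act on $C$ through $\varphi$ and on $\bA^1$ with weight one. Put
\[
X=(C\times\bA^1)/\mu_n,\qquad V=(C\times\Gm)/\mu_n ,
\]
and let $D$ be the image of $B\times\Gm$. Any lift of $\varphi$ to $N$ identifies $(V,D)$ with $(C,B)\times\Gm$. The action of $\Gamma$ on $C$ induces an action on the triple.

Suppose that $Y$ is an equivariant resolution. Let $U$ be a smooth irreducible affine variety with a free action of $\Gamma$. Apply Lemma \ref{necessary} to the modification $(Y\times U)/\Gamma$ of $(X\times U)/\Gamma$ and to the stratum $S=(\Gm/\mu_n)\times U/\Gamma$, for which $\Sigma$ is empty. It shows that $P_S$ extends over the generic point of $F=\{0\}\times U/\Gamma$.

The stack $[(C\times\bA^1\times U)/(\mu_n\times\Gamma)]$ gives an extension of $P_S$ to the root stack along $F$. For this extension $\varphi_F$ is $\pm\varphi$, viewed in the twist of $T$ by $U\to U/\Gamma$. By Proposition \ref{twist}(1), it extends to a small cocharacter defined over $K(U)^\Gamma$. By Lemma \ref{round}(1), this cocharacter centralizes the twisted torus, and so lies in it. Thus it gives a lift of $\varphi$ to $N^\Gamma$, a contradiction.
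\end{proof}

Consider a class of models which contains, with each $(C,B)$, the models at all points of $C$. By Theorem \ref{B}, the triples with models in this class which have a resolution admit a functorial one if and only if all these models are coflasque.

For example, the singularity $\frac1r(1,1)$ has $N=\ZZ^2+\ZZ(\frac1r,\frac1r)$, and $W$ exchanges the coordinates. The group $H^1(W,N)$ is nonzero exactly when $(\frac12,-\frac12)\in N$, that is, when $r$ is even. The case $r=2$ is the obstruction found in \cite[Section 5]{W22}.

\subsection{Brauer obstructions}
In the following examples $D=\emptyset$.

\begin{example}\label{ex1}
Let $X\subset\bA^5$ be the hypersurface
\[
z_0^2=az_1^2+bz_2^2,
\]
and let $V=\{ab\ne0\}$. Then $V$ has transversal $A_1$ singularities along $S=\{z=0\}\simeq\Gm^2$ and is smooth elsewhere. Here $G=\GL_2/\{\pm1\}$ is connected, so the monodromy cover is trivial.

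If $P_S$ is trivial over a field, then the conic defined by the equation has a point over that field. It has no point over the strictly henselian field $\oK((a))((b))$. By Theorem \ref{A}, no $V$-modification of $X$ and no compactification of $V$ is \'etale locally toric.
\end{example}

\begin{example}\label{ex2}
Keep $V$ and replace $X$ by its open subset $X_1=\{a\ne0\}$. After adjoining $\sqrt a$ the equation becomes $uu'=bz_2^2$, so $X_1$ is \'etale locally toric. The quaternion algebra $(a,b)$ has the nontrivial residue $a$ along $b=0$, so $P_S$ does not extend there. By Lemma \ref{necessary}, with $\Sigma$ empty, $X_1$ has no resolution except for $V$. Thus the criteria of Theorems \ref{A} and \ref{C} differ.
\end{example}

\begin{example}\label{ex3}
The variety $X_2=X_1\times\bA^1$ is its own resolution except for $V_2=X_1\times\Gm$. Let $t$ be the coordinate of $\bA^1$, and let $v$ be the valuation of $K(a,b,t)$ given by the order along $b=t=0$. It is centered outside $V_2$, and $(a,b)$ has the nontrivial residue $a\in K(a,b/t)$ at $v$. By Theorem \ref{C}, some $V_2$-modification of $X_2$ has no resolution except for $V_2$. Hence the existence of a single resolution is not determined by $(V,D)$ and the valuations centered in $X\setminus V$.
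\end{example}

\end{document}
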